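# Quantum key distribution with optimal total communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-step quantum key distribution scheme is presented whose cost is optimal up to an additive constant when every qubit and every public bit is counted. Over a noiseless channel it delivers an $\ell$-bit key, $\ell\ge2\lambda+18$, with composable security $2^{-\lambda}$ against general attacks. It uses $\ell+\lambda+9$ qubits, $2\lambda+21$ public bits and circuits of polynomial size. We prove that every protocol, with any number of rounds, needs $\ell+\lambda-3$ qubits and $2\lambda-4$ public bits. If all qubits are sent in one step, the least number of public bits rises to $3\lambda+O(1)$. Two-step transmission is therefore strictly better than one-step transmission, and further steps can save only a constant.

&nbsp;

A secret key is paid for with communication. In quantum key distribution (QKD), Alice and Bob send qubits through a channel controlled by an eavesdropper, Eve, and exchange bits over an authenticated public channel. The BB84 and EPR schemes [1,2] discard many of their qubits and announce a basis for each one. Goldenberg and Vaidman, and Koashi and Imoto [3], avoided this by sending orthogonal states in two parts. Cabello [4] defined the efficiency

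$$\eta=\frac{\ell}{q+c}$$

of a protocol that yields $\ell$ key bits from $q$ qubits and $c$ public bits, and observed that $\eta\le1$. His scheme reaches $\eta=1$, as does the scheme of Long and Liu [5], which sends a block of EPR pairs in two steps. In both cases the cost of checking for Eve is left out of the count, and security is examined for particular attacks.

Later work has reduced the true overhead $q+c-\ell$. Biased bases make sifting negligible [6], and the asymptotic total efficiency is studied in Ref. [7]. At security $\varepsilon=2^{-\lambda}$ and zero tolerated errors, Ostrev's hashing protocol [8] has $q=\ell+4\lambda+10$, but its public discussion grows with $\ell$. The purity test of Barnum et al. [9] checks $n$ EPR pairs with error $\delta$ using about $2\log(n/\delta)$ bits and half as many pairs. With the usual choice $\delta\approx\varepsilon^2$, this gives an overhead of about $6\lambda+3\log\ell$. Aharonov et al. [10] removed the dependence on $n$ with quantum expanders, at the price of $(8+o(1))\log(1/\delta)$ bits and as many pairs. Key recycling [11] needs almost no discussion, but starts from a long shared key. The closest lower bound that we know is classical: Naor, Segev and Smith [12] showed that a single string which authenticates a long message must have $2\lambda-O(1)$ bits.

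Here we determine the least overhead of QKD over a noiseless channel, the setting of Refs. [4,5], to within 37 bits. We take two-step block transmission from Long and Liu, and the use of expanders as a test from Aharonov et al.

We begin by fixing the model. Logarithms are to base 2. A protocol is a finite interaction between Alice and Bob, who initially share no randomness or entanglement. They send at most $q$ qubits and $c$ authenticated bits, in either direction and in any order. Unauthenticated bits count as qubits. A party proceeds only after receiving the messages scheduled so far. The public transcript $t$ determines the schedule and whether the run is accepted, so there are at most $2^c$ transcripts. Eve reads the public bits and acts arbitrarily on the qubits. When she is absent, the run must be accepted with probability at least $1/2$.

Let $\omega$ be the subnormalized state, on acceptance, of the two keys, the transcript $T$ and Eve's system $E$. Write $[v]=|v\rangle\langle v|$ and $\tau=2^{-\ell}\sum_k[k,k]$. The protocol is *$\varepsilon$-secure* if every attack satisfies the standard composable criterion [13]

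$$\tfrac12\|\omega-\tau\otimes\omega_{TE}\|_1\le\varepsilon. \tag{1}$$

A protocol is *one-step* if all qubits go from Alice to Bob and she waits for no message between the first and the last of them. Any two-way discussion may precede and follow this transmission. BB84 and the key distribution schemes obtained from the classical-communication tests of Refs. [8–10] are of this type.

**Theorem.** *Let $\varepsilon=2^{-\lambda}$ with an integer $\lambda\ge4$, and let $\ell\ge1$.*

*(a) Every $\varepsilon$-secure protocol has $q\ge\ell+\lambda-3$ and $c\ge2\lambda-4$.*

*(b) Every $\varepsilon$-secure one-step protocol has $c\ge3\lambda-10$.*

*(c) For $\ell\ge2\lambda+18$ there is an $\varepsilon$-secure two-step protocol with $q=\ell+\lambda+9$ and $c=2\lambda+21$. There is also an $\varepsilon$-secure one-step protocol with the same $q$ and $c=3\lambda+29$. Both always accept when Eve is absent, and both use circuits of size polynomial in $\ell$.*

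To describe the scheme, put

$$s=\lambda+9,\qquad S=2^s,\qquad n=\ell+s,\qquad d=2^n.$$

The condition on $\ell$ says that $d\ge S^3$. The $n$ qubits are divided into a first sequence of dimension $d/D$ and a second of dimension $D$. Alice and Bob use $R$ fixed, publicly known unitaries $U_u$, which define bases $|b_{ux}\rangle=U_u|x\rangle$. We set

$$R=S,\qquad D=2^{\lfloor s/2\rfloor}.$$

The scheme has five stages.

(1) Alice picks a basis $u$, a key $k\in\{0,1\}^\ell$ and a check string $\sigma\in\{0,1\}^s$, uniformly and independently. She prepares $|b_{ux}\rangle$ with $x=(k,\sigma)$.

(2) She sends the first sequence. Bob stores it and acknowledges it with one public bit.

(3) She then sends the second sequence. Bob acknowledges it with one public bit.

(4) She then announces $u$ and $\sigma$.

(5) Bob measures in basis $u$ and obtains $(j,\sigma')$. He announces with one bit whether $\sigma'=\sigma$. If so, the run is accepted and the keys are $k$ and $j$.

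Thus $q=n$ and $c=2s+3$. The one-step version has $R=S^2$ and $D=1$ and omits stage (3), so that $c=3s+2$. These are the counts in part (c).

We turn to security. Introduce a reference system $A=A_1A_2$ for Bob's two sequences $B=B_1B_2$. Let $\Phi$ be the projector on $n$ EPR pairs. For every $u$ their state can be written as $|\Phi\rangle=d^{-1/2}\sum_x|\bar b_{ux}\rangle|b_{ux}\rangle$, where the bar is complex conjugation. Define

$$P=\frac1R\sum_{u,\sigma,k,j}[\bar b_{u,k\sigma}]\otimes[b_{u,j\sigma}],\qquad Q=\frac1R\sum_{u,x}[\bar b_{ux}]\otimes[b_{ux}].$$

Then $P\ge Q\ge\Phi$. Security depends on two operator norms,

$$\alpha=\|P-\Phi\|,\qquad \beta=\|\Gamma\|,\quad\text{where }\ \Gamma=\mathrm{tr}_{A_2B_2}(Q-\Phi).$$

Eve's action before stage (4) is an isometry $V$ from the transmitted system to $BE$, independent of $u$ and $x$. Her later processing cannot increase the distance in Eq. (1). Let $\rho$ be the state of $AB$ in $(1\otimes V)|\Phi\rangle$. Let $e_{uxy}=\langle b_{uy}|V|b_{ux}\rangle$ be Eve's unnormalized vector when Alice sends $x$ and Bob finds $y$. Then

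$$\omega=\frac1{Rd}\sum_{u,\sigma,k,j}[k,j]\otimes[u,\sigma]\otimes[e_{u,k\sigma,j\sigma}]. \tag{2}$$

First, Eve makes Bob accept a wrong key with probability at most $\alpha$. Indeed, the terms of Eq. (2) with $j\ne k$ have total trace $\mathrm{tr}(P-Q)\rho\le\mathrm{tr}(P-\Phi)\rho\le\alpha$.

Secondly, when the keys agree, Eve's state hardly depends on them. The mean $e=d^{-1}\sum_xe_{uxx}$ is a normalized partial trace of $V$. It is therefore the same for all $u$, and $\|e\|^2=\mathrm{tr}\,\Phi\rho$. Hence

$$\frac1{Rd}\sum_{u,x}\|e_{uxx}-e\|^2=\mathrm{tr}(Q-\Phi)\rho. \tag{3}$$

Eve must deliver $B_1$ before the second sequence is sent, so $\rho_{A_1B_1A_2}=\rho_{A_1B_1}\otimes1/D$. Averaging $\rho$ over conjugation by the $D^2$ Pauli operators on $B_2$ gives $\rho_{A_1B_1A_2}\otimes1/D$, and one term of this average is $\rho/D^2$. It follows that $\rho\le\rho_{A_1B_1}\otimes1_{A_2B_2}$. Since $Q-\Phi\ge0$, the quantity in Eq. (3) is at most $\mathrm{tr}\,\Gamma\rho_{A_1B_1}\le\beta$.

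Let $\omega'$ be obtained from Eq. (2) by deleting the terms with $j\ne k$ and replacing each remaining vector by $e$. Then $\omega'=\tau\otimes\omega'_{TE}$. For vectors of norm at most one, $\|[v]-[e]\|_1\le2\|v-e\|$, so $\|\omega-\omega'\|_1\le\alpha+2\sqrt\beta$. Tracing out the keys gives the same bound for $\|\tau\otimes\omega_{TE}-\omega'\|_1$. Thus, for every attack,

$$\tfrac12\|\omega-\tau\otimes\omega_{TE}\|_1\le\alpha+2\sqrt\beta. \tag{4}$$

Thirdly, the bases can be chosen so that

$$\alpha\le402/S,\qquad\beta\le800/S^2. \tag{5}$$

Equation (4) then gives an error below $459/S<\varepsilon$. We prove Eq. (5) for independent Haar-random $U_u$, using two moment estimates. Below, a Gaussian matrix has independent complex normal entries of mean 0 and variance 1.

*Lemma 1. Let $G_i,G_i'$, $1\le i\le N$, be independent $a\times m$ Gaussian matrices. For positive integers $r$ and $M\ge\max(a,m\sqrt N,r)$,*

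$$\mathbb E\,\mathrm{tr}\Big(\sum_iG_i'G_i'^\dagger\otimes G_iG_i^\dagger\Big)^r\le M^2(18M^2)^r.$$

*Proof.* Let $\#\pi$ be the number of cycles of a permutation $\pi$ of $\{1,\dots,r\}$, and let $\gamma=(1\,2\cdots r)$. Wick's formula gives

$$\mathbb E\,\mathrm{tr}\,(G_{i_1}G_{i_1}^\dagger\cdots G_{i_r}G_{i_r}^\dagger)=\sum_{\pi:\ i\circ\pi=i}m^{\#\pi}a^{\#(\gamma\pi^{-1})}.$$

The required moment is the square of this expression, summed over $i_1,\dots,i_r$. A pair $\pi,\pi'$ occurs for at most $N^{\min(\#\pi,\#\pi')}\le N^{(\#\pi+\#\pi')/2}$ index strings. The moment is therefore at most

$$\Big(\sum_\pi(m\sqrt N)^{\#\pi}a^{\#(\gamma\pi^{-1})}\Big)^2\le\mu_r^2,$$

where $\mu_r=\mathbb E\,\mathrm{tr}(GG^\dagger)^r$ for an $M\times M$ Gaussian matrix $G$. These numbers obey the recursion of Haagerup and Thorbjørnsen [14],

$$(r+2)\mu_{r+1}=2M(2r+1)\mu_r+(r-1)r^2\mu_{r-1},\qquad\mu_0=M,\quad\mu_1=M^2.$$

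For $r\le M$ this implies $\mu_{r+1}\le4M\mu_r+M^2\mu_{r-1}$. By induction $\mu_r\le M((2+\sqrt5)M)^r$, and $(2+\sqrt5)^2<18$. ∎

The next comparison is Pisier's method for quantum expanders [15]. We include the proof to fix the constant.

*Lemma 2. Let $Y_u=(\bar U_u\otimes U_u)(1-\Phi)$ and $f(X)=\mathrm{tr}(XX^\dagger)^r$. Let $L_u$ be linear maps into a common space of matrices, and let $G_u,G_u'$ be independent $d\times d$ Gaussian matrices, $d\ge8$. Then*

$$\mathbb Ef\Big(\sum_uL_u(Y_u)\Big)\le\Big(\frac2{0.49\,d}\Big)^{2r}\,\mathbb Ef\Big(\sum_uL_u(G_u'\otimes G_u)\Big).$$

*Proof.* Write $G=U|G|$, where $U$ is Haar-random and independent of $|G|$. The operator $\mathbb E\,\overline{|G|}\otimes|G|$ commutes with $\bar W\otimes W$ for all unitaries $W$, and its expectation value in $|\Phi\rangle$ is $d$. It therefore equals $d\Phi+\chi d(1-\Phi)$ for some $\chi$. By the Jensen and Hölder inequalities, its trace satisfies

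$$\mathbb E(\mathrm{tr}|G|)^2\ge\frac{(\mathbb E\,\mathrm{tr}|G|^2)^3}{\mathbb E\,\mathrm{tr}|G|^4}=\frac{d^3}2.$$

Hence $\chi\ge(d^2/2-1)/(d^2-1)\ge0.49$. If $H$ is an independent copy of $G$, then $\mathbb E\,\bar H\otimes H=d\Phi$, and so

$$\mathbb E\big(\bar G\otimes G-\bar H\otimes H\ \big|\ U\big)=\chi d\,(\bar U\otimes U)(1-\Phi).$$

The matrices $G_\pm=(G\pm H)/\sqrt2$ are independent and Gaussian, and

$$\bar G\otimes G-\bar H\otimes H=\bar G_+\otimes G_-+\bar G_-\otimes G_+.$$

Each term on the right is distributed as $G'\otimes G$. Apply these identities independently for each $u$. The function $f$ is convex and satisfies $f(X+X')\le2^{2r-1}(f(X)+f(X'))$, so Jensen's inequality gives the claim. ∎

To bound $\alpha$, let $P_0=\sum_{\sigma,k,j}[k\sigma]\otimes[j\sigma]$, and let $X$ be the block row with blocks $Y_uP_0$. Then $XX^\dagger=R(P-\Phi)$. Replacing $Y_u$ by $G_u'\otimes G_u$ turns $XX^\dagger$ into the sum in Lemma 1 with

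$$(a,m,N)=(d,\ d/S,\ RS),$$

since different $\sigma$ select disjoint sets of columns.

To bound $\beta$, let $Q_0=\sum_x[x]\otimes[x]$. Let $X$ be the block row with blocks $\langle w|Y_uQ_0$, where $w$ runs over a basis of $A_2B_2$. Then $XX^\dagger=R\Gamma$. After the same replacement, each column of $G_u$ and $G'_u$ is read as a $(d/D)\times D$ matrix, and we obtain the sum in Lemma 1 with

$$(a,m,N)=(d/D,\ D,\ Rd).$$

In each case the two lemmas bound the expected trace of the $r$th power, of $P-\Phi$ or of $\Gamma$, by

$$M^2\Big(\frac{300M^2}{Rd^2}\Big)^r.$$

For $P-\Phi$ take $M=\lceil d\sqrt{R/S}\,\rceil$. For $\Gamma$ take $M=d/D$, which is allowed because $RD^4\le S^3\le d$. Take $r=10n$. This is below both values of $M$, since $n\ge39$ and $d/D\ge2^{5n/6}$. Both versions of the scheme have $RD^2\ge S^2/2$, so

$$\mathbb E\,\mathrm{tr}(P-\Phi)^r\le d^3(301/S)^r,\qquad\mathbb E\,\mathrm{tr}\,\Gamma^r\le d^3(600/S^2)^r. \tag{6}$$

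By Markov's inequality, each bound in Eq. (5) fails with probability at most $d^3(3/4)^{10n}<1/d$. This proves part (c), apart from the circuit size, which is treated with the implementation below.

We next show that this efficiency is optimal up to the additive constant. Consider any $\varepsilon$-secure protocol. From now on $t$ runs over accepted transcripts. Let $p(t,k,j)$ be the probability of transcript $t$ and keys $k,j$ when Eve is absent. Put $p_t=\sum_{k,j}p(t,k,j)$ and $p_{\rm acc}=\sum_tp_t$. Since $\varepsilon\le1/16$, we have $p_{\rm acc}-2\varepsilon\ge3/8$.

*Lemma 3. If an attack makes the two keys independent given $t$, it is accepted with probability at most $3\varepsilon$.*

*Proof.* Given $t$, let $\pi$ be the distribution of the first bits of the two keys. Let $\delta$ be its variation distance from the uniform distribution on $\{00,11\}$. Then $\pi_{00},\pi_{11}\ge1/2-\delta$ and $\pi_{01}+\pi_{10}\le\delta$. Independence gives $\pi_{00}\pi_{11}=\pi_{01}\pi_{10}$, so $1/2-\delta\le\delta/2$ and $\delta\ge1/3$. Now sum over $t$ in Eq. (1). ∎

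The bound on $q$ comes from an attack that replaces every qubit by a completely mixed one. We use the decomposition of Yao and Kremer [16]. Purify all local operations and fix $t$. Let $w$ list computational basis values for the $q(t)\le q$ transmitted qubits. Let $A_{tk}(w)$ be Alice's unnormalized final vector when her incoming qubits are prepared, and her outgoing qubits projected, according to $w$, with transcript $t$ and key $k$. Define $B_{tj}(w)$ likewise for Bob. Put $a_{tk}=\sum_w\|A_{tk}(w)\|^2$ and $b_{tj}=\sum_w\|B_{tj}(w)\|^2$. By the Cauchy–Schwarz inequality,

$$p(t,k,j)=\Big\|\sum_wA_{tk}(w)\otimes B_{tj}(w)\Big\|^2\le a_{tk}b_{tj}.$$

Under the attack, $(t,k,j)$ has probability $2^{-q(t)}a_{tk}b_{tj}$. Lemma 3 applies and gives

$$3\varepsilon\ge2^{-q}\sum_t\Big(\sum_ka_{tk}\Big)\Big(\sum_kb_{tk}\Big)\ge2^{-q}\sum_t\Big(\sum_k\sqrt{p(t,k,k)}\Big)^2.$$

Let $m_t=\sum_k\min\{p(t,k,k),2^{-\ell}p_t\}$. Equation (1) implies $\sum_tm_t\ge p_{\rm acc}-\varepsilon$. Bounding each minimum by the geometric mean gives, for $p_t>0$,

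$$\Big(\sum_k\sqrt{p(t,k,k)}\Big)^2\ge2^\ell\,\frac{m_t^2}{p_t}\ge2^\ell(2m_t-p_t).$$

Therefore $3\varepsilon\ge2^{\ell-q}(p_{\rm acc}-2\varepsilon)\ge\frac38\,2^{\ell-q}$, which is $q\ge\ell+\lambda-3$.

The general bound on $c$ comes from Kitaev's coin-flipping inequality [17], in the following form. Two initially uncorrelated parties $\mathcal X$ and $\mathcal Y$ exchange finitely many quantum messages, and each then outputs a bit. Let $p_{\mathcal X}$ be the largest probability with which a strategy replacing $\mathcal Y$ makes $\mathcal X$ output 1, and define $p_{\mathcal Y}$ likewise. Then

$$\Pr(\text{both output }1)\le p_{\mathcal X}\,p_{\mathcal Y}. \tag{7}$$

No agreement between the outputs is required. Indeed, Gutoski and Watrous [18] show that the left side is an inner product $\langle X_1,Y_1\rangle$ of positive operators, and that $X_1\le p_{\mathcal X}\hat X$ for the operator $\hat X$ of a valid strategy. Since $\langle\hat X,Y_1\rangle\le p_{\mathcal Y}$, Eq. (7) follows.

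We apply this to two copies of the protocol with their quantum wires crossed. First insert dummy qubits, which the receiver discards, so that the schedule of qubits does not depend on the transcript. This preserves security, because Eve can identify and simulate the dummies. Let $\mathcal X$ consist of Alice$_1$, Bob$_1$ and a public channel between them. Let $\mathcal Y$ consist of Alice$_2$, Bob$_2$ and their own public channel. Connect the quantum wires of Alice$_1$ to Bob$_2$, and those of Alice$_2$ to Bob$_1$. In each slot of the schedule, $\mathcal X$ and $\mathcal Y$ thus exchange one qubit each, with $\mathcal X$ sending first. Each party outputs 1 if its own Alice and Bob accept with different keys.

A strategy replacing either party is an eavesdropping attack on the other. Equation (1) therefore gives $p_{\mathcal X},p_{\mathcal Y}\le\varepsilon$.

Now consider the event that both public channels carry the same transcript $t$. On this event, Alice$_1$ and Bob$_2$ undergo exactly the operators of an undisturbed run with transcript $t$. So do Alice$_2$ and Bob$_1$, on a separate tensor factor. Let $f_t(i)$ be the probability that an undisturbed run gives $t$ and two keys with first bit $i$. If the two crossed runs give opposite first bits, both $\mathcal X$ and $\mathcal Y$ output 1. By Eq. (7),

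$$\varepsilon^2\ge2\sum_tf_t(0)f_t(1)\ge2^{1-c}\Big(\sum_t\min_if_t(i)\Big)^2.$$

By Eq. (1), the amounts by which the numbers $f_t(i)$ fall short of $p_t/2$ add up to at most $\varepsilon$. Hence $\sum_t\min_if_t(i)\ge p_{\rm acc}/2-\varepsilon\ge3/16$. We obtain $\varepsilon^2\ge\frac9{128}2^{-c}$, and so $c\ge2\lambda-4$. This completes part (a).

The stronger bound for one-step protocols arises because Eve can hold all the qubits at once. Let $h=h(t)$ be the part of the transcript that precedes the transmission. Let $k$ and $j$ now denote only the first bits of the keys. Alice's operations define positive operators $\rho_{tk}$ on the transmitted block, and Bob's define positive operators $F_{tj}$. If Eve applies an isometry $V_h$, her unnormalized state for the outcome $(t,k,j)$ is

$$\mathrm{tr}_{\rm block}\big((F_{tj}\otimes1)V_h\rho_{tk}V_h^\dagger\big).$$

Put

$$\rho_t=\rho_{t0}+\rho_{t1},\qquad\nu_t=\mathrm{tr}\rho_t,\qquad F_t=F_{t0}+F_{t1},\qquad Z_t=F_{t0}-F_{t1},$$

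so that $p_t=\mathrm{tr}F_t\rho_t$. Let $g_h$ be the largest eigenvalue of $\sum_{t:\,h(t)=h}\nu_tF_t$. Suppose Eve discards the block and sends a corresponding eigenvector. The keys are then independent given $t$, and the acceptance probability is $\sum_hg_h$. Lemma 3 gives $g_h\le3\varepsilon$ for every $h$.

The smallness of $g_h$ makes a second attack possible. For each $t$ with $p_t>0$, which implies $g_{h(t)}>0$, define

$$C_t=\sqrt{\nu_t/g_{h(t)}}\ F_t^{-1/2}Z_t,$$

with inverses taken on the support. The sums below run over these $t$. From $-F_t\le Z_t\le F_t$ we get $Z_tF_t^{-1}Z_t\le F_t$, and hence $\sum_{t:\,h(t)=h}C_t^\dagger C_t\le1$. For a suitable $C_{h,\perp}$ we therefore have an isometry

$$V_h=\frac1{\sqrt2}\Big(1\otimes|{*}\rangle+\sum_{t:\,h(t)=h}C_t\otimes|t\rangle+C_{h,\perp}\otimes|{\perp}\rangle\Big),$$

where the kets are orthonormal states of $E$.

Consider the observable that equals $(-1)^j(|{*}\rangle\langle t|+|t\rangle\langle{*}|)$ when the transcript is $t$ and Bob's bit is $j$. It has norm one, and its mean in $\tau\otimes\omega_{TE}$ is zero. Evaluating it in $\omega$ and using Eq. (1) gives

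$$2\varepsilon\ge\sum_t\mathrm{Re}\,\mathrm{tr}(Z_tC_t\rho_t)=\sum_t\sqrt{\nu_t/g_{h(t)}}\ \mathrm{tr}\big(Z_tF_t^{-1/2}Z_t\rho_t\big). \tag{8}$$

Let $z_t=\mathrm{tr}\,Z_t(\rho_{t0}-\rho_{t1})$. In an undisturbed run, this is the probability of $t$ with equal bits minus that of $t$ with unequal bits. Thus $\sum_tz_t\ge p_{\rm acc}-2\varepsilon\ge3/8$. Write $Z_t=F_t^{1/4}\cdot F_t^{-1/4}Z_t$ and apply the Cauchy–Schwarz inequality to the trace and to the sum over $k$. Together with $\mathrm{tr}F_t^{1/2}\rho_t\le\sqrt{\nu_tp_t}$, this gives

$$z_t^2\le\sqrt{\nu_tp_t}\ \mathrm{tr}\big(Z_tF_t^{-1/2}Z_t\rho_t\big).$$

Substituting in Eq. (8), we find

$$2\varepsilon\ge\frac1{\sqrt{3\varepsilon}}\sum_t\frac{z_t^2}{\sqrt{p_t}}\ge\frac{(\sum_tz_t)^2}{\sqrt{3\varepsilon}\,\sum_t\sqrt{p_t}}\ge\frac{9/64}{\sqrt{3\varepsilon\,2^c}}.$$

Hence $2^c\ge\varepsilon^{-3}/607$ and $c\ge3\lambda-10$. This proves part (b).

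For $\ell\ge2\lambda+18$, the best efficiency $\eta^*$ of all protocols and the best efficiency $\eta_1^*$ of one-step protocols therefore satisfy

$$\frac{\ell}{\ell+3\lambda+30}\le\eta^*\le\frac{\ell}{\ell+3\lambda-7},\qquad\frac{\ell}{\ell+4\lambda+38}\le\eta_1^*\le\frac{\ell}{\ell+4\lambda-13}.$$

For $\lambda\ge44$ the two-step scheme is more efficient than every one-step protocol. At $\lambda=128$ its overhead is 414, however long the key. No protocol can have an overhead below 377, and no one-step protocol below 499.

The theorem also gives the capacity after checking. Long and Liu encode $2N$ bits in $2N$ qubits and then sacrifice two test samples. Here $2N$ qubits yield $2N-\lambda-9$ bits of final key, and by part (a) no protocol obtains more than 12 further bits from them.

The relay to several users proposed in Ref. [5] carries over. Bob runs the scheme with a third user, taking his key as $k$ and choosing fresh $u$ and $\sigma$. Replacing the first run by an ideal one costs $\varepsilon$ and makes $k$ uniform and independent of Eve. The common key, kept when both runs accept, is thus $2\varepsilon$-secure.

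For an implementation, the Haar-random unitaries can be replaced by short circuits, because the proof uses only the moments in Eq. (6). This use of unitary designs follows Low [19]. Each trace in Eq. (6) is a polynomial in the entries of the $U_u$ and $\bar U_u$ whose coefficients have absolute sum at most $d^{6r}$. Each monomial involves at most $r$ of the unitaries, and has equal degree, at most $2r$, in $U_u$ and $\bar U_u$.

Fix a finite universal set of two-qubit gates of determinant one that has algebraic entries and is closed under inverses. Brandão, Harrow and Horodecki [20] proved that random circuits of size $\mathrm{poly}(n,r,\log(1/\delta))$ over this set reproduce the Haar mean of every such monomial in a single unitary to within $\delta$. Take $\delta=d^{-8r}$, allowing within this error for sampling the circuit from a uniform string of $L=\mathrm{poly}(n)$ bits. Let the string for $U_u$ be the value at $u$ of a random polynomial of degree less than $r$ over $\mathrm{GF}(2^L)$. The circuits are then $r$-wise independent.

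Each moment in Eq. (6) changes by at most $r\delta d^{6r}\le S^{-2r}$, so each bound there at most doubles. Equation (5) therefore holds except with probability $4/d$. The polynomial is drawn once, becomes part of the public specification, and serves for all runs. It has $\mathrm{poly}(n)$ bits, and any $U_u$ is computed from it in polynomial time. This completes part (c).

The scheme remains a theoretical one, since it needs a quantum memory and entangling circuits on the whole block. On a noisy line each sequence can be protected by a quantum error-correcting code. Encoding, noise and decoding can then be counted as part of Eve's action, so the security and the number of public bits are unchanged. The lower bounds on $c$ also remain valid, because the sender could apply the noise herself. We make no claim about the optimal number of qubits in that case.

To conclude, a long key of $\ell$ bits with security $2^{-\lambda}$ costs $\ell+3\lambda+O(1)$ qubits and public bits in total. Two-step transmission attains this cost, whereas one-step transmission costs $\ell+4\lambda+O(1)$.

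&nbsp;

[1] C. H. Bennett and G. Brassard, Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing, 175 (1984).

[2] A. K. Ekert, Phys. Rev. Lett. **67**, 661 (1991).

[3] L. Goldenberg and L. Vaidman, Phys. Rev. Lett. **75**, 1239 (1995); M. Koashi and N. Imoto, Phys. Rev. Lett. **79**, 2383 (1997).

[4] A. Cabello, Phys. Rev. Lett. **85**, 5635 (2000).

[5] G. L. Long and X. S. Liu, Phys. Rev. A **65**, 032302 (2002).

[6] H.-K. Lo, H. F. Chau and M. Ardehali, J. Cryptology **18**, 133 (2005).

[7] G. Bebrov, arXiv:2512.10351.

[8] D. Ostrev, Quantum **7**, 894 (2023), arXiv:2109.06709.

[9] H. Barnum, C. Crépeau, D. Gottesman, A. Smith and A. Tapp, Proc. FOCS (2002), quant-ph/0205128.

[10] D. Aharonov, A. W. Harrow, Z. Landau, D. Nagaj, M. Szegedy and U. Vazirani, Proc. FOCS (2014), arXiv:1410.0951.

[11] S. Fehr and L. Salvail, arXiv:1610.05614; D. Leermakers and B. Škorić, arXiv:2003.11799.

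[12] M. Naor, G. Segev and A. Smith, Proc. CRYPTO (2006), IACR ePrint 2006/175.

[13] C. Portmann and R. Renner, arXiv:1409.3525.

[14] U. Haagerup and S. Thorbjørnsen, Expo. Math. **21**, 293 (2003).

[15] G. Pisier, J. Eur. Math. Soc. **16**, 1183 (2014).

[16] A. C.-C. Yao, Proc. FOCS, 352 (1993); I. Kremer, M.Sc. thesis, Hebrew University (1995).

[17] A. Kitaev, unpublished; see A. Ambainis, H. Buhrman, Y. Dodis and H. Röhrig, quant-ph/0304112.

[18] G. Gutoski and J. Watrous, Proc. STOC (2007), quant-ph/0611234.

[19] R. A. Low, Proc. R. Soc. A **465**, 3289 (2009).

[20] F. G. S. L. Brandão, A. W. Harrow and M. Horodecki, Commun. Math. Phys. **346**, 397 (2016), arXiv:1208.0692, Lemma 3 and Corollary 7.
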